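\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{RIEMANN SHEETS\\ AND THE DENSITY OF EXOTIC POLES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Complex angular momenta have been used to argue that hadronic amplitudes
have infinitely many energy-plane poles, whatever the quantum numbers.
We prove a much stronger property. Under standard assumptions of
analyticity, crossing and unitarity, the poles of each physical partial
wave of $\pi\pi$, $\pi K$, $KK$, $\pi N$ and $KN$ scattering, collected
from all Riemann sheets, are dense. They approach every complex $s$ whose
modulus exceeds the difference of the squared masses. This holds for each
isospin, exotic or not, and no resonance is needed as input. We also give
a criterion of density for arbitrary spins. Thus neither the number nor
the positions of poles are evidence for exotic hadrons, unless the sheet
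is specified.
\end{abstract}

\section{Introduction}

In 1962 Gribov and Pomeranchuk found that infinitely many Regge poles
gather at $l=-1/2$ when the energy approaches a two-particle
threshold~\cite{GP}. Four decades later Azimov~\cite{az}, following his
work with collaborators~\cite{aaswg}, applied this to exotic hadrons, those
whose quantum numbers are forbidden for $q\bar q$ and $qqq$ systems. He
concluded that an amplitude with any quantum numbers has infinitely many
poles in energy, if all Riemann sheets are counted.

That argument does not say where the poles are. Nor does it show that
infinitely many of them belong to a given physical partial wave, since a
trajectory need not pass through a given integer. An example below shows
that this step can fail.

Poles at physical angular momenta have been established in another way.
Real second-sheet poles of $\pi\pi$ waves accumulate at $s=0$ as
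$l\to\infty$~\cite{bgmt,mc}. One such pole occurs in the exotic
$S$-wave~\cite{zhou}, and Li and Zheng found similar sequences for $\pi N$
scattering~\cite{lz}. These arguments give one or two real poles per wave.
Mizera~\cite{miz} described Landau singularities of the full amplitude that
fill a real half-line. Correia and Pasiecznik~\cite{cp} derived properties
of given poles behind any number of two-particle unitarity cuts. Sheets
behind left-hand cuts have been studied in models~\cite{dor}. In
particular, the Riemann surface of a Yukawa-type model is known to be the
universal cover of the thrice-punctured sphere~\cite{unif}.

Here we prove that every single partial wave has infinitely many complex
poles, and that they are dense in the energy plane. To our knowledge this
has not been shown before. Section~2 gives a general criterion. Sections~3
and~4 show that two-pion exchange makes meson--meson and meson--nucleon
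amplitudes satisfy it. The poles of Refs.~\cite{bgmt,mc}, taken in the
crossed channel, are the starting point of that proof.

\section{Unitarity and repeated continuation}

Consider elastic scattering of two stable hadrons, with masses $M_1\le M_2$,
which form the lowest threshold with their quantum numbers. At first let
them be spinless. Put $s=W^2$, $\Sigma=2M_1^2+2M_2^2$, $\Delta=M_2^2-M_1^2$.
The c.m.\ momentum $k$ and the cosine $z$ of the scattering angle obey
\[
4k^2=s-\Sigma+\Delta^2/s\,,\qquad t=-2k^2(1-z)\,,\qquad s+t+u=\Sigma\,.
\]
Fix the isospin and a physical value of $l$, and define
\begin{equation}\label{pw}
f_l(s)=\frac12\int_{-1}^1 dz\,P_l(z)\,T(s,t)\,,\qquad
S=1+\frac{4ik}{W}\,f_l\,.
\end{equation}

Let $\Omega$ consist of all non-real $s$ with $|s|>\Delta$, together with a
short real interval just below the threshold. For non-real $s\in\Omega$,
the values of $t$ and $u$ in (\ref{pw}) are non-real or zero. Hence the usual
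cut-plane analyticity of $T$ makes $S$ analytic in $\Omega$. This is the
physical sheet. Other branches are obtained by meromorphic continuation
along finite paths, and by \textit{poles} we mean poles of any branch. Over
$\Omega$, the poles of $S$ and $f_l$ coincide.

Elastic unitarity gives $S(s+i0)S(s-i0)=1$ just above the threshold.
Therefore a loop $\sigma$ around the threshold acts as
\begin{equation}\label{sig}
k\to-k\,,\qquad S\to 1/S\,.
\end{equation}
Let us call a rational function $b(k,W)$, odd in $k$, a \textit{period} if
some closed path returns $k$ and $W$ to their initial values and takes $S$
into $S+b$. Integer combinations of periods are again periods. Periods
arise from poles in momentum transfer, whose projections contain logarithms.

\medskip\noindent
\textbf{Statement 1.} \textit{Let $S$ be meromorphic in $\Omega$ and satisfy
(\ref{sig}). If $b\not\equiv0$ is a period, the poles are dense in the part
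of $\Omega$ where $|b|<1$. If there are three periods linearly independent
over the integers, the poles are dense in all of $\Omega$.}
\medskip

To prove this, let $\omega$ be the path that produces $b$. Along
$\sigma\omega\sigma$ we have
\[
S\;\to\;\frac1S\;\to\;\frac1{S+b}\;\to\;\frac1{1/S-b}=\frac{S}{1-bS}\,,
\]
while $k$ is restored. So $\omega$ and $\sigma\omega\sigma$ act as
fractional-linear maps with the matrices
\[
U=\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad
V=\begin{pmatrix}1&0\\-b&1\end{pmatrix}.
\]
Every product of $U^{\pm1}$ and $V^{\pm1}$, with entries
$\alpha,\beta,\gamma,\delta$, gives a branch
$(\alpha S+\beta)/(\gamma S+\delta)$. The determinant equals 1. Hence,
wherever $S$ and $b$ are finite, a zero of $\gamma S+\delta$ is a pole of
that branch.

We choose the products by the Shimizu--Leutbecher iteration~\cite{shim}
(see Ref.~\cite{ree} for related density results in group theory). Put
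$L_0=V$ and $L_{n+1}=L_nUL_n^{-1}$. Each $L_n$ has trace 2, and its lower left
entry obeys $\gamma_{n+1}=-b\gamma_n^2$. Thus $G=UL_n$ has
\begin{equation}\label{tr}
\gamma=-b^{\,p-1}\,,\qquad {\rm tr}\,G=2-b^{\,p}\equiv2\cos\theta\,,\qquad
p=2^{n+1}.
\end{equation}

Take any small disc in $\Omega$ where $S$ is finite and $|b|<1$. Being odd in
$k$, the function $b$ is not constant, so the image of the disc is open. For
large $n$ the disc therefore contains a point $s_1$ with $0<b^{\,p}(s_1)<1$.
Near $s_1$ the function $\theta(s)$ is analytic and non-constant. Its value
$\theta_1=\theta(s_1)$ is real, and $\sin\theta_1\ne0$.

By the Cayley--Hamilton identity,
$G^m\sin\theta=G\sin m\theta-\sin(m-1)\theta$. Write $Y=\gamma S+\delta$ for
the denominator of $G$. The denominator of $G^m$ is then
\begin{equation}\label{den}
\frac{e^{im\theta}\,(Y-e^{-i\theta})-e^{-im\theta}\,(Y-e^{i\theta})}
{2i\sin\theta}\,.
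\end{equation}
Using $G^mU^q$ instead of $G^m$ replaces $Y$ by $Y-q\,b^{\,p}$. With one of
the choices $q=0,1,2$ we may thus suppose $Y(s_1)\neq e^{\pm i\theta_1}$.
Then $(Y-e^{i\theta})/(Y-e^{-i\theta})=e^{2i\varphi}$, with $\varphi$ analytic
near $s_1$, and (\ref{den}) vanishes when
\begin{equation}\label{str}
\theta(s)-\frac{\varphi(s)}m=\frac{\pi r}{m}\,,\qquad r\ \mbox{integer}.
\end{equation}
Let $m\to\infty$ and $\pi r/m\to\theta_1$. By Hurwitz's theorem,
Eq.~(\ref{str}) has solutions tending to $s_1$. So the disc contains poles,
which proves the first part.

For the second part, take a point where the periods $b_1,b_2,b_3$ are finite.
The $(K+1)^3$ numbers $\sum n_ib_i$ with $0\le n_i\le K$ lie in a disc of
radius $O(K)$. For large $K$, two of them differ by less than 1. Their
difference is the value of a non-zero period, and the first part applies.
This completes the proof.

The same proof works in potential scattering, with $\Omega$ the cut
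$k^2$-plane. Take the Yukawa Hamiltonian $-\nabla^2+g\,e^{-\mu r}/r$. Its
$S$-matrix differs from the Born term $-(ig/k)\,Q_l(1+\mu^2/2k^2)$ by a
function meromorphic near $k=i\mu/2$~\cite{ar}. A loop around this point
changes $Q_l$ by $\pm i\pi P_l$, so
\[
b=\frac{\pi g}{k}\,P_l\Big(1+\frac{\mu^2}{2k^2}\Big)
\]
is a period. For any $g\neq0$, attractive or repulsive, the poles of each wave
are dense at all sufficiently large complex energies. In the $S$-wave they
are dense for $|k|>\pi|g|$.

Finite range and unitarity alone would not suffice. The potential
$-2a\mu^2e^{-\mu r}/(1+ae^{-\mu r})^2$ with $0<a<1$ also has range $1/\mu$,
but its $S$-wave is~\cite{barg}
\[
S=\frac{(2k+i\mu)(2k-i\mu')}{(2k-i\mu)(2k+i\mu')}\,,\qquad
\mu'=\mu\,\frac{1-a}{1+a}\,.
\]
There is no non-zero period, and the whole Riemann surface carries just two
poles. Thus the conclusion of Refs.~\cite{az,aaswg}, read at fixed physical
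$l$, needs an additional hypothesis.

The criterion extends to arbitrary spins. At fixed total angular momentum and
parity, $S$ and $b$ are matrices, and $\sigma$ takes $S$ into $S^{-1}$.
\textit{Suppose that $b$ is diagonalizable at generic $s$ and has no constant
eigenvalues other than zero. Then the poles are dense wherever a non-constant
eigenvalue $\lambda_1$ has $|\lambda_1|<1$.}

Indeed, $\alpha,\beta,\gamma,\delta$ are polynomials in $b$ and commute. The
branch $S'=(\alpha S+\beta)(\gamma S+\delta)^{-1}$ satisfies
$(\gamma S+\delta)^{-1}=\alpha-\gamma S'$, so it has a pole at each zero of
$\det(\gamma S+\delta)$. Choose $s_1$ as a generic point of a curve
$0<\lambda_1^p<1$, and diagonalize $b$ near it. Eigenvalues that vanish
identically give unit rows, which drop out of the determinant. The others
define analytic functions $\theta^{(i)}$ by (\ref{tr}), and their rows have
the form (\ref{den}). The determinant for $G^mU^q$ is therefore
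\[
d_m=\sum_{\epsilon_i=\pm1}C_\epsilon(s)\,
\exp\Big(im\sum_i\epsilon_i\theta^{(i)}\Big)\,,\qquad
C_\epsilon\propto\det\big[Y-{\rm diag}\,
(q\lambda_i^p+e^{-i\epsilon_i\theta^{(i)}})\big].
\]
Fix $q$ so large that no $C_\epsilon$ vanishes in a small disc around $s_1$.
The functions $m^{-1}\ln|d_m|$ are uniformly bounded above there. Off the
curves ${\rm Im}\,\theta^{(i)}=0$ they tend to
$\sum_i|{\rm Im}\,\theta^{(i)}|$.

We now use a known argument on limits of zeros~\cite{sok}. If no $d_m$ had a
zero in the disc, this sum would be harmonic, by Harnack's theorem. Its terms
are subharmonic, so each would be harmonic. But $|{\rm Im}\,\theta^{(1)}|$ is
non-constant and has a minimum at $s_1$, a contradiction.

\section{Two-pion exchange and energy-plane poles}

Pseudoscalar mesons cannot exchange a single pion, and no period is evident
for them. We shall see that they have infinitely many. Set $m_\pi=1$ and take
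isospin to be exact. Each of the spinless hadrons 1 and 2 is either a pion, or
is heavier and has isospin at most $1/2$. Along with $T$ we need the elastic
$\pi X$ amplitudes for $X=\pi,1,2$. Our assumptions are the following.

1) \textit{Analyticity and crossing.} The amplitudes are real analytic off real
cuts in $s,t,u$, and continuous up to the cuts at and near the lowest
thresholds. The $s$-cut begins at the elastic threshold, and the $t$-cut at
$t=4$. If the two hadrons belong to one isomultiplet, an amplitude of definite
isospin is even or odd under $t\leftrightarrow u$. Otherwise its
$u$-singularities lie at $u\ge(M+1)^2$, with $M$ the larger mass. For
$0\le t<4$, the $\pi X$ amplitudes obey fixed-$t$ dispersion relations with a
bounded number of subtractions.

2) \textit{Unitarity.} It is elastic just above the $s$-threshold, and is
saturated by two pions just above $t=4$, as written in Eq.~(\ref{D}) below.
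The absorptive parts of elastic $\pi X$ amplitudes satisfy
${\rm Im}\,T(s,t)\ge{\rm Im}\,T(s,0)\ge0$ for $0\le t<4$.

3) \textit{Presence of interaction.} The $\pi1$, $\pi2$ and $\pi^+\pi^0$ total
cross sections do not vanish identically.

These are the usual assumptions for $\pi\pi$, $\pi K$ and $KK$ scattering.
The cut-plane analyticity is that of the Mandelstam representation, which
has not been derived from QCD. For the fixed-$t$ relations and positivity see
Ref.~\cite{mart}, and for two-pion unitarity see Ref.~\cite{mand}.

\medskip\noindent
\textbf{Statement 2.} \textit{Under assumptions 1)--3), every physical partial
wave, with any isospin, has infinitely many linearly independent periods. Its
poles are dense in $|s|\ge\Delta$, that is, in the whole plane for equal
masses. Moreover, given finitely many points of $\Omega$ and
$\varepsilon>0$, there is a single branch with a pole within $\varepsilon$ of
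each point.}
\medskip

We begin the proof in the $t$-channel, at $0<t<4$. Define
\[
v_X=\sqrt{4M_X^2-t}\,,\qquad \cosh\eta_X=2M_X/v_X\,,\qquad \eta_X>0\,.
\]
For the amplitude of a pair $X,X'$, the $t$-channel cosine is
$\zeta=(s-u)/(v_Xv_{X'})$. Let $g^I_{X,J}(t)$ be the partial waves of
$\pi\pi\to X\bar X$, where $I+J$ is even. For $X=\pi$ we denote them by
$h^I_J$, and
\begin{equation}\label{SJ}
S^I_J(t)=1-2\sqrt{(4-t)/t}\;h^I_J(t)\,.
\end{equation}
The cuts of the $\pi X$ amplitude begin at
$\pm\zeta=(4M_X+t)/(v_\pi v_X)=\cosh(\eta_\pi+\eta_X)$. Hence, for any
$\varepsilon>0$, each point of $(0,4)$ has a complex neighborhood in which
\begin{equation}\label{dec}
|g^I_{X,J}|\le C\,e^{-J(\eta_\pi+\eta_X-\varepsilon)}\,,
\end{equation}
with the $\eta$'s taken at that point. In particular, $S^I_J\to1$ locally
uniformly as $J\to\infty$. Also $S^I_J\to1$ as $t\to4$, uniformly in $J$. So
all the $S^I_J$ together have only finitely many zeros on any interval
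$[t_0,4]$ with $t_0>0$.

For large even $J$, the Gribov--Froissart formula~\cite{GF} gives
\begin{equation}\label{FG}
g^0_{X,J}(t)=\frac4{\pi v_\pi v_X}\int_{(M_X+1)^2}^\infty\!ds'\;
{\rm Im}\,\bar T(s',t)\;Q_J\Big(\frac{2s'+t-2M_X^2-2}{v_\pi v_X}\Big)>0\,.
\end{equation}
Here $\bar T$ is a positive multiple of the charge-averaged elastic $\pi X$
amplitude. For $\pi\pi$, the difference of the $t$-channel amplitudes with
$I=0$ and $I=2$ is a positive multiple of the elastic $\pi^+\pi^0$ amplitude.
The same formula therefore gives $h^0_J>h^2_J$, or
\begin{equation}\label{ord}
S^0_J(t)<S^2_J(t)\,.
\end{equation}

Since $Q_J$ decreases, Eq.~(\ref{FG}) implies for $t\le1$ that
\[
h^0_J(t)\ge\frac1\pi\int_4^\infty ds'\;{\rm Im}\,\bar T(s',0)\,
Q_J(2s'/3-1)>0\,.
\]
So $S^0_J\to-\infty$ as $t\to0$, whereas $S_J^0\to1$ as $J\to\infty$ at fixed
$t$. Each $S^0_J$ with large even $J$ thus has a zero $t_J>0$, with
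$t_J\to0$. These are the second-sheet poles of Refs.~\cite{bgmt,mc}.

We also need to know that all zeros near $t=0$ are simple. Fix real
$|\zeta|\le1$ and $0<t\le1$ in a $\pi\pi$ amplitude, and let $t'$ range over
the disc $|t'-t|<t+1-|\zeta|$. There $|t'|\le3$, and
$|s|,|u|<(5-|\zeta|)(1+|\zeta|)/2\le4$. So the amplitude is analytic and
uniformly bounded in these discs. By Cauchy's estimate, its derivative in $t$
at fixed $\zeta$ is at most $C/(t+1-|\zeta|)$. Projecting, we get
$|dh^I_J/dt|\le C\ln(1+1/t)$ for all $I$ and $J$. At a zero of (\ref{SJ}),
\[
\frac{dS^I_J}{dt}=\frac2{t(4-t)}-2\sqrt{\frac{4-t}t}\;\frac{dh^I_J}{dt}
\;\ge\;\frac1{2t}-\frac{4C}{\sqrt t}\,\ln\Big(1+\frac1t\Big)\,.
\]
This is positive for $t<\tau$, where $0<\tau\le1$ does not depend on $I$ and
$J$. From now on we take $J$ so large that $t_J<\tau$.

Next we continue $T$ through the two-pion cut (compare
Refs.~\cite{bgmt,zim}). Two-pion unitarity, combined with Watson's theorem,
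reads $T(s,t+i0)-T(s,t-i0)=D(s,t+i0)$, where
\begin{equation}\label{D}
D(s,t)=-\frac{2v_\pi}{\sqrt t}\sum_{I,J}c_I\,(2J+1)\,
\frac{g^I_{1,J}(t)\,g^I_{2,J}(t)}{S^I_J(t)}\;
P_J\Big(\frac{s-u}{v_1v_2}\Big)\,.
\end{equation}
The constants $c_I$ include the isospin crossing coefficients. Isoscalar
exchange contributes equally to all $s$-channel isospins, so $c_0\neq0$ for
each of them. The term $I=2$ occurs only for $\pi\pi$.

Let us check convergence for
\begin{equation}\label{rng}
(M_2-M_1)^2\le s\le(M_1+M_2)^2\,.
\end{equation}
If $0<t<4$, then $|s-u|\le4M_1M_2+t$, so $|\zeta|\le\cosh(\eta_1+\eta_2)$ and
$|P_J|\le e^{J(\eta_1+\eta_2)}$. By (\ref{dec}), the terms of (\ref{D}) are
$O(Je^{-J(2\eta_\pi-3\varepsilon)})$ in a complex neighborhood of $(s,t)$.
Thus $D$ is meromorphic there. Its poles lie at zeros of the $S^I_J$, and the
coefficients of its principal parts are polynomials in $s$.

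Near $t=4$, the $\pi X$ amplitudes are analytic in $s-u$ and bounded for
$|s-u|\le1$. This gives $|g^I_{X,J}|\le C|v_\pi v_X|^J$, while
$|P_J|\le(C/|v_1v_2|)^J$. The series therefore converges uniformly for small
$|t-4|$, including the edges of the cut. In passing from one edge to the other,
$v_\pi$ changes sign, $S^I_J$ is inverted, and $g^I_{X,J}/(v_\pi v_X)^J$ is
divided by $S^I_J$. Hence $D(s,t-i0)=-D(s,t+i0)$.

Now put $t=4-v^2$, and define
\[
\hat T(s,v)=T(s,t)\quad({\rm Re}\,v>0)\,,\qquad
\hat T(s,v)=T(s,t)-D(s,t)\quad({\rm Re}\,v<0)\,,
\]
with $T$ and $D$ on their physical sheets. The two expressions agree on the
imaginary axis near $v=0$, so $\hat T$ is analytic there. As long as $s$ and
$u$ stay below their singularities, $\hat T$ is meromorphic near
$-2<v\le2$. Its poles $v_n<0$ correspond to zeros of the $S^I_J$ and do not
depend on $s$.

We return to the $s$-channel and introduce $w$ by
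\[
k=\frac i2\sqrt{4-w^2}\,,\qquad W=\sum_{i=1,2}\sqrt{M_i^2-1+w^2/4}\,,
\]
where the root means $w/2$ for a pion. Both $k$ and $W$ are analytic near the
interval $-2<w<2$. On this interval $s(w)$ satisfies (\ref{rng}) and stays
below the threshold. For $w$ slightly below 2, Eq.~(\ref{pw}) takes the form
\begin{equation}\label{fw}
f_l=\frac1{4-w^2}\int_w^2 2v\,dv\;
P_l\Big(1-2\,\frac{4-v^2}{4-w^2}\Big)\,\hat T\big(s(w),v\big)\,.
\end{equation}

As $w$ decreases, this integral meets no $u$-singularity. There are three
cases. If $M_1=1<M_2$, then $s>(M_2-1)^2$, so $u<(M_2+1)^2$. For two
different heavy multiplets,
\[
u\le\Sigma-s\le4+\Big(\sqrt{M_2^2-1}-\sqrt{M_1^2-1}\Big)^2<(M_2+1)^2\,.
\]
For a single multiplet, we use the $t\leftrightarrow u$ symmetry to double the
integral and replace its upper limit by $\sqrt{2+w^2/2}$. Then $u\le2$
throughout.

On a closed part of the interval only finitely many $v_n$ are met. Subtract
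their principal parts from $\hat T$. The remainder contributes to (\ref{fw}) a
function analytic in $w$. The principal parts integrate to single-valued terms
and multiples of $\ln(w-v_n)$. So $f_l$ can be continued along any path close
to the interval that avoids $w=0$ and the $v_n$.

Take a path that runs to $w=-\sqrt{4-t_J}$, encircles this point once, and
comes back the same way. It restores $k$ and $W$, and changes (\ref{fw}) by the
residue at a simple pole. We obtain the period
\begin{equation}\label{bJ}
b_J=\frac{2\pi}{kW}\;P_l\Big(1+\frac{t_J}{2k^2}\Big)\,R_J(s)\,,\qquad
R_J(s)=\mathop{\rm Res}_{t=t_J}D(s,t)\,,
\end{equation}
or twice this expression for a single multiplet.

The residue $R_J$ is a finite combination of Legendre polynomials whose argument
is linear in $s$. Only $I=0$ contributes to the coefficient of $P_J$. Indeed,
$I=1$ has no even waves, and $S^2_J(t_J)\ne0$ by (\ref{ord}). This coefficient
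is non-zero by (\ref{FG}), so $\deg R_J\ge J$. At large $s$, the period $b_J$
grows exactly as $s^{\deg R_J-1}$. These exponents are unbounded, so infinitely
many of the $b_J$ are linearly independent, even over the complex numbers.
Density now follows from Statement~1.

Finally, let $n$ points of $\Omega$ be given, and take $2n+1$ independent
periods. Some non-trivial real combination of them vanishes at all these
points. By Hurwitz's theorem, a nearby rational combination has a zero within
$\varepsilon/2$ of each point. An integer multiple $b$ of it is a period. For
large integer $m$, the function $b+S/m$ has a zero within $\varepsilon$ of each
point. These zeros are poles of the branch $1/(S+mb)$. Statement~2 is proved.

\section{Baryon channels and exotic states}

Now let hadron 1 be a pion or a kaon (of strangeness $+1$), and hadron 2 the
nucleon, of mass $M$. Assumptions 1)--3) refer to the usual invariant amplitudes
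$A$ and $B$, with one change. The $\pi N$ amplitudes also have the nucleon Born
poles, whose isoscalar part is
\[
B_{\rm Born}=G_\pi^2\Big(\frac1{M^2-s}-\frac1{M^2-u}\Big)\,,\qquad G_\pi\ne0\,.
\]
The $\Lambda$ and $\Sigma$ poles of $KN$ scattering lie above $u=(M+1)^2$, as
assumption 1) requires. There is one channel for each $j=l\pm1/2$ and parity,
so Statement~1 applies as it stands.

\medskip\noindent
\textbf{Statement 3.} \textit{The conclusions of Statement 2 hold for every
$\pi N$ and $KN$ partial wave, with any isospin, spin and parity.}
\medskip

We describe the changes in the proof. Put $A'=A+M(s-u)B/v_N^2$. For $\pi N$, the
$t$-channel expansions are~\cite{ff}
\[
A'=\sum_J(2J+1)\,g^+_J\,P_J(\zeta)\,,\qquad
B=\sum_J(2J+1)\,g^-_J\,P'_J(\zeta)\,.
\]
Two-pion unitarity is diagonal in the $N\bar N$ helicities. For meson 1, the
discontinuity of $A'$ is therefore (\ref{D}) with $g_{2,J}$ replaced by $g^+_J$.
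That of $B$ is (\ref{D}) with $g_{2,J}P_J$ replaced by
$(v_\pi/v_1)\,g^-_JP'_J$.

For $I=0$ and even $J>0$, the Born contributions to $g^+_J$ and $g^-_J$ are
\begin{equation}\label{born}
\frac{4G_\pi^2M}{v_N^2}\,y\,Q_J(y)\,,\qquad
\frac{4G_\pi^2}{v_\pi v_N}\,\frac{Q_{J-1}(y)-Q_{J+1}(y)}{2J+1}\,,\qquad
y=\frac{t-2}{v_\pi v_N}\,.
\end{equation}
For $I=1$ they have the same form. The remaining parts of $g^\pm_J$ are real on
$(0,4)$ and obey (\ref{dec}). The argument near $t=4$ is unchanged, since the
Born poles lie at $|s-u|\approx2$.

For $t<4-1/M^2$ we have $-1<y<1$. Let the paths in $v$ and $w$ bypass this branch
point along the same small semicircle. In a thin enough neighborhood of the
path, $|g^\pm_J|\le Ce^{\varepsilon J}$. Up to powers of $J$, the terms of both
series are then bounded by $e^{-J(\eta_\pi-\eta_N-3\varepsilon)}$. Since
$\eta_N<\eta_\pi$, the series converge, and the projections $A_l$, $B_l$ are
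continued as in (\ref{fw}). For $\pi N$ itself, the Born terms are projected
separately. They give elementary functions with finitely many singular points,
which we bypass, omitting finitely many $t_J$ if necessary.

At $t=t_J$ we have $-1<y<0$. By (\ref{born}), the imaginary parts of $g^+_J$ and
$g^-_J$ are non-zero multiples of $P_J(y)$ and $P'_J(y)$. They cannot both
vanish. Also $g^0_{1,J}>0$ by (\ref{FG}). Hence at least one of the residues
$R_A(s)$, $R_B(s)$ of the continued $A$, $B$ at $t_J$ has degree $\ge J-1$.

The partial waves are given by~\cite{md}
\begin{align*}
S-1\;\propto\;\frac kW\Big\{&(E+M)\,[A_l+(W-M)B_l]\\
&+(E-M)\,[-A_{l\pm1}+(W+M)B_{l\pm1}]\Big\}\,,
\end{align*}
where $E=(s+M^2-M_1^2)/2W$. So the period is a non-zero constant times
$H(W)/(kW)$, with
\[
H(W)=Z(W)\,P_l+Z(-W)\,P_{l\pm1}\,,\qquad Z(W)=(E+M)\,[R_A+(W-M)R_B]\,.
\]
The argument of the Legendre polynomials is $1+t_J/2k^2$. Combining $H(W)$ and
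$H(-W)$, we find
\[
Z(W)=\frac{P_l\,H(W)-P_{l\pm1}\,H(-W)}{P_l^2-P_{l\pm1}^2}\,.
\]
At large $s$ the denominator behaves as a non-zero constant times $1/s$. If
$H=O(W^\kappa)$ with one $\kappa$ for all $J$, then $Z(\pm W)=O(W^{\kappa+2})$,
and so $R_A,R_B=O(W^{\kappa+1})$. This contradicts the lower bound on their
degrees. The periods thus have unbounded growth exponents, and the proof ends as
in Section~3.

The isospin of the $s$-channel has entered only through the condition
$c_0\neq0$. The results therefore include the exotic channels $\pi\pi$ with
$I=2$, $\pi K$ with $I=3/2$, $KK$ with strangeness 2, and $KN$ with the quantum
numbers of the $\Theta^+$. For higher spins of the colliding hadrons we have
proved only the criterion of Section~2, which needs a period as input.

In summary, each partial wave considered in Sections 3 and 4 has not merely
infinitely many poles, but poles arbitrarily close to any prescribed mass and
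width with $|s|\ge\Delta$. Any finite list of such values is approximated on one
sheet. We have not shown that any of these poles lies on a sheet adjacent to the
physical region, so the existence of exotic hadrons does not follow. The
necessary condition of Refs.~\cite{az,aaswg} holds at each physical spin, and it
imposes no restriction on masses or widths. All the spectroscopic information
lies in the sheet on which a pole is found.

\end{document}
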